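# DIRECT IMAGES AND L-FUNCTIONS OF CONVERGENT F-ISOCRYSTALS

Claude

*Autonomous unpublished manuscript*

AMS classification: 11G25, 14F30, 14G10, 14G22.

Key words: Monsky–Washnitzer algebras, convergent and overconvergent $F$-isocrystals, rigid cohomology, direct images, $L$-functions.

**Abstract.** Let $f:X\to S$ be a proper smooth morphism with geometrically connected fibres, over a perfect field of characteristic $p>0$. Berthelot's conjecture, now a theorem, describes the direct images of an $F$-isocrystal which is overconvergent on the whole of $X$. We treat coefficients $N$ which are only convergent. Suppose that $N$ is overconvergent along one section, or that $f$ is projective and $N$ is simple on the fibres with overconvergent determinant. We prove that $N$ and all the $R^if_*N$ are *quasi-overconvergent*: their constituents are overconvergent functions of finitely many solutions of a Frobenius equation. When $f$ lifts and $N$ is cohomologically rigid on the fibres, the direct images are overconvergent.

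Over a finite field we prove Dwork's conjecture for all quasi-overconvergent $F$-isocrystals. In particular, the $L$-functions of these direct images and all their slope parts are $p$-adically meromorphic.

**Contents**

- 0\. Introduction
- I. Frobenius equations and Monsky–Washnitzer algebras
- II. Direct images: the liftable case
- III. Direct images: the general case
- IV. $L$-functions

## 0. Introduction

Let $f:X\to S$ be proper and smooth, with $S$ smooth, and let $N$ be an overconvergent $F$-isocrystal on $X$. Étesse [Et, IV (2.1), (3.1)] proves that the $R^if_*N$ are overconvergent when $f$ lifts or is a relative complete intersection. He deduces the meromorphy of their slope $L$-functions [Et, VI (4.3.2)]. The hypothesis on $f$ has since been removed: after work of Tsuzuki, Shiho, Caro, Lazda and Ertl–Vezzani (see [La], [EV]), Qin [Q] proved Berthelot's conjecture in general.

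These results assume that $N$ is overconvergent on all of $X$. For convergent $N$ one knows that the $R^if_*N$ are convergent ([Et, III], [X]), and convergence alone does not give a meromorphic $L$-function [W 1]. Our aim is to weaken the hypothesis on $N$.

### 0.1. Frobenius equations

Chapter I measures the failure of overconvergence. At a generic point, an $F$-isocrystal has *defect* at most $m$ if its Frobenius and connection are overconvergent functions of $m$ auxiliary convergent functions, which themselves satisfy overconvergent Frobenius and differential equations [I (2.1)]. Defect zero means overconvergent. An $F$-isocrystal is *quasi-overconvergent* if, at every point, its Jordan–Hölder constituents have finite defect [I (2.5)]. All convergent subquotients of overconvergent $F$-isocrystals have this property.

### 0.2. Direct images: the liftable case

Chapter II keeps the hypotheses on $f$ of [Et] and allows arbitrary convergent coefficients.

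**Theorem A** [II (3.2)]. *Let $S$ be smooth and connected. Let $f$ be projective and smooth with geometrically connected fibres, and liftable over a dense open subset of $S$. Let $N$ be a convergent $F$-isocrystal on $X$.*

1. *If $e$ is a section, the generic fibre of $R^if_*N$ is a subquotient of $Q\otimes e^*N$, where $Q$ has defect at most $\operatorname{rk}R^1f_*\mathrm{End}\,N$.*
2. *If $\det N$ is overconvergent and $f_*\mathrm{End}^0N=0$, this generic fibre has defect at most $\operatorname{rk}R^1f_*\mathrm{End}^0N$. If that rank is zero, $R^if_*N$ is overconvergent.*

Here $\mathrm{End}^0$ denotes endomorphisms of trace zero. The auxiliary functions are the moduli of $N$ as a connection on the generic fibre of $f$. Esnault and Groechenig [EG] use the action of Frobenius on such moduli for rigid connections.

### 0.3. Direct images: the general case

Chapter III needs no lifting. Its result is our main theorem.

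**Theorem B** [III (3.1)]. *Let $f:X\to S$ be proper with geometrically connected fibres, and let $N$ be a convergent $F$-isocrystal on $X$. Assume one of the following:*

- *(a) $N$ becomes quasi-overconvergent on some $X$-variety which maps onto $S$. This holds, for example, if $N$ is overconvergent along one section.*
- *(b) $S$ is smooth, $f$ is projective and smooth, $f_*\mathrm{End}^0N=0$, and $\det N$ satisfies (a).*

*Then $N$ is quasi-overconvergent. If $S$ and $f$ are smooth, so are all the $R^if_*N$.*

Condition (a) is also necessary for $N$ to be quasi-overconvergent. The two cases are modelled on the theorems of Liu–Zhu [LZ] and Petrov [P] about de Rham local systems in characteristic zero. The proof reduces to curves, which always lift, by Kedlaya's dévissage [Ked 2].

The dévissage has a cost. When $f$ does not lift, we prove that the constituents of $R^if_*N$ have finite defect. We do not prove this for $R^if_*N$ itself.

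### 0.4. $L$-functions

Extension classes do not affect $L$-functions, so nothing is lost there. We use the functions $L^{(r)}_\alpha$ of [Et, VI].

**Theorem C** [IV (2.1), (2.2)]. *Over a finite field, the functions $L$ and $L_\alpha^{(r)}$ of a quasi-overconvergent $F$-isocrystal are $p$-adically meromorphic, of finite order. This applies to $N$ and to the $R^if_*N$ of Theorem B.*

For overconvergent $N$, meromorphy is Dwork's conjecture, proved by Wan [W 2], [W 3]. Theorem C gives the conclusion of [Et, VI (4.3.2.3)] with overconvergence assumed along a single section. We use Wan's nuclear $\sigma$-modules, together with the alternating sum over differential forms familiar from the Atiyah–Bott formula and from Ruelle [Ru].

## I. Frobenius equations and Monsky–Washnitzer algebras

### 1. Generalities

**1.0. Notation.** Let $k$ be a perfect field of characteristic $p$ and $q$ a power of $p$. Let $\mathcal V$ be a complete discrete valuation ring with residue field $k$, fraction field $K$ of characteristic zero, uniformizer $\pi$ and valuation $v$, with $v(\pi)=1$. Fix a lift $\sigma$ of the $q$-power map with $\sigma(\pi)=\pi$. When we adjoin a root of $\pi$, we extend $\sigma$ so as to fix it, and call the new uniformizer $\pi$. A variety is a separated scheme of finite type.

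A *chart* is a smooth connected affine $k$-variety $U$ with invertible étale coordinates $t_1,\dots,t_d$. Let $A$ be the weak completion of an étale lift of $U\to\mathbb G_m^d$, and $\hat A$ its completion. Extend $\sigma$ by $\sigma(t_i)=t_i^q$, and put $\partial_i=\partial/\partial t_i$. To *shrink* is to replace $U$ by a dense affine open subset.

The union $\mathcal O^\dagger$ of the rings $A$ under shrinking is a henselian discrete valuation ring with residue field $k(U)$. We write $\mathcal O$ for its completion, $\mathcal E^\dagger\subset\mathcal E$ for the two fraction fields, and $\eta=\operatorname{Spec}k(U)$.

We have $A=\bigoplus_{0\le j_i<q}t^j\sigma(A)$. Define $\psi$ by $\psi(\sum t^j\sigma(a_j))=a_0$. It extends to $\mathcal O$ and satisfies $\psi(\sigma(a)b)=a\psi(b)$ and $\psi(1)=1$.

For a power series $a=\sum c_\mu x^\mu$, put $v_\varepsilon(a)=\inf_\mu(v(c_\mu)-\varepsilon|\mu|)$. For each $a\in\mathcal V[x]^\dagger$ there is a constant $c$ such that $v_\varepsilon(a)\ge-c\varepsilon$ for all small $\varepsilon>0$.

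**Lemma (1.1).** *Fix a surjection $\mathcal V[x]^\dagger\to A$. Then $\psi$ lifts to an additive map $\tilde\psi$ on $\mathcal V[x]^\dagger$ such that, for some $c$ and all small $\varepsilon$,*
$$v_{q\varepsilon}(\tilde\psi a)\ge v_\varepsilon(a)-c\varepsilon\qquad\text{for every }a.$$

*Proof.* Lift $\sigma$ to $\tilde\sigma$ with $\tilde\sigma(x_i)\equiv x_i^q\bmod\pi$, and let $\sigma_0$ be given by $x_i\mapsto x_i^q$. For small $\varepsilon$ we have $v_\varepsilon(\tilde\sigma b-\sigma_0b)\ge v_{q\varepsilon}(b)+1/2$. By successive approximation, every $a$ can be written uniquely as
$$a=\sum_{0\le\mu_i<q}x^\mu\tilde\sigma(a_\mu),\qquad v_{q\varepsilon}(a_\mu)\ge v_\varepsilon(a).$$
Choose lifts $b_\mu$ of the finitely many elements $\psi(x^\mu)$, and put $\tilde\psi a=\sum b_\mu a_\mu$. $\square$

**Definition (1.2).** For $z\in\mathcal E^m$, let $\mathcal E^\dagger\{z\}\subset\mathcal E$ be the set of values $P((z-a)/\pi^n)$. Here $n\in\mathbb Z$, $a\in(\mathcal E^\dagger)^m$, $z-a\in\pi^n\mathcal O^m$, and $P\in A[y_1,\dots,y_m]^\dagger_K$ after some shrinking.

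**Lemma (1.3).**

(i) *$\mathcal E^\dagger\{z\}$ is a field, algebraically closed in $\mathcal E$. Its valuation ring is a filtered union of weakly complete finitely generated $\mathcal V$-algebras.*

(ii) *If the entries of $z'$ lie in $\mathcal E^\dagger\{z\}$, then $\mathcal E^\dagger\{z'\}\subset\mathcal E^\dagger\{z\}$. Moreover $\sigma(\mathcal E^\dagger\{z\})\subset\mathcal E^\dagger\{\sigma z\}$.*

*Proof.* Re-expand $P$ with a larger $n$ and a closer centre $a$. Its nonconstant terms become divisible by any prescribed power of $\pi$. In particular, an integral value is represented by an integral series. Thus the images of the rings $A[y]^\dagger$ form a filtered family with union $\mathcal E^\dagger\{z\}\cap\mathcal O$.

Each image is weakly complete, hence henselian along $\pi$. The union is therefore a henselian discrete valuation ring with completion $\mathcal O$. Since the characteristic is zero, (i) follows. Assertion (ii) follows by substitution in weakly complete algebras. $\square$

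### 2. Modules of finite defect

A *$\varphi$-module* is a finite-dimensional $\mathcal E$-space with a $\sigma$-linear map $\varphi$ whose matrix is invertible. By a *module* we mean a $\varphi$-module with a connection, that is, with operators $\nabla_i$ satisfying the Leibniz rule for $\partial_i$. No compatibility between these operators is imposed. If the connection is integrable and $\varphi$ is horizontal, we speak of a *$(\varphi,\nabla)$-module*.

**Definition (2.1).** A *system of length $m$* is a tuple $z\in\mathcal E^m$ such that
$$z_j\in\mathcal E^\dagger\{\sigma z\},\qquad\partial_iz_j\in\mathcal E^\dagger\{z\}\qquad\text{for all }i,j.$$
A module is *defined over $z$* if, in some basis, its Frobenius matrix has entries in $\mathcal E^\dagger\{\sigma z\}$ and its connection matrices have entries in $\mathcal E^\dagger\{z\}$. Its *defect* is the least length of such a system, and is infinite if there is none.

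**Proposition (2.2).**

(i) *Modules defined over $z$ are stable under direct sums, duals, tensor products, and symmetric and exterior powers. Modules of finite defect are stable under these operations and under subquotients.*

(ii) *If $P$ has rank one and $P^{\otimes r}$ is defined over $z$ for some $r\ge1$, then so is $P$.*

*Proof. For (i).* Two systems can be concatenated, so only subquotients need an argument. Let $M$ be defined over $z$, with Frobenius matrix $\Phi$. After permuting the basis, a submodule is spanned by the columns of a matrix $\binom1w$. Stability under $\varphi$ gives
$$w=(\Phi_{21}+\Phi_{22}\sigma w)(\Phi_{11}+\Phi_{12}\sigma w)^{-1}.$$
Stability under $\nabla_i$ expresses $\partial_iw$ as a quadratic polynomial in $w$ over $\mathcal E^\dagger\{z\}$. Hence $(z,w)$ is a system. The change of basis $\left(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right)$ shows that the submodule and the quotient are defined over it.

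*For (ii).* Let $b$ be a basis of $P$ and let $ab^{\otimes r}$ be a basis as in (2.1). The $r$-th powers are open in $\mathcal E^\times$, so $a=a_0a_1^r$ with $a_0\in\mathcal E^\dagger$. In the basis $a_1b$, the connection has entries in $\mathcal E^\dagger\{z\}$ and the Frobenius has its $r$-th power in $\mathcal E^\dagger\{\sigma z\}$. Apply (1.3)(i). $\square$

**2.3.** A $\varphi$-module has a filtration with isoclinic quotients of increasing slopes [Ka]. An isoclinic $\varphi$-module has a unique and functorial connection for which $\varphi$ is horizontal. Indeed, $\sigma^*dt_i$ is divisible by $p$, so the equation for the connection matrix is solved by a convergent iteration. The slope filtration of a $(\varphi,\nabla)$-module is horizontal. Its constituents as a module are therefore its constituents as a $\varphi$-module, with these canonical connections.

We call a $\varphi$-module *quasi-overconvergent* if each of its constituents, with its canonical connection, has finite defect. This property is stable under subquotients, extensions, tensor products and duals. By (2.2) and the Jordan–Hölder theorem we also have:

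(2.3.1) *Let $H$ and $M$ be $(\varphi,\nabla)$-modules and $Q$ a module of finite defect. If $M$ is quasi-overconvergent and $H$ is a subquotient of $Q\otimes M$, then $H$ is quasi-overconvergent.*

**2.4.** An *extension of the chart* is obtained by repeatedly adjoining the $t_i^{1/q}$, or by passing to a connected finite étale cover after shrinking. Every finite extension of $k(U)$ is contained in one of these.

*Quasi-overconvergence is preserved and detected by extensions of the chart.* Preservation is clear. If $\mathcal E'=\mathcal E(t^{1/q})$, then $\sigma$ identifies $\mathcal E'$ with $\mathcal E$ and $H\otimes\mathcal E'$ with $\sigma^*H\simeq H$. For an étale extension, take the coordinates of a system in a basis of $\mathcal O'^\dagger$ over $\mathcal O^\dagger$. They form a system over $\mathcal E$, because $A'[y]^\dagger=A'\otimes_AA[y]^\dagger$. So restriction of scalars preserves finite defect, and $H$ embeds in the restriction of $H\otimes\mathcal E'$.

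**Definition (2.5).** A convergent $F$-isocrystal $N$ on a $k$-variety $X$ is *quasi-overconvergent* if its fibre $N_\eta$ over $\mathcal E$ is quasi-overconvergent for every chart and every $k$-morphism $\eta\to X$.

If $N$ is overconvergent, each $N_\eta$ has defect zero. By (2.2), every convergent subquotient of $N$ is then quasi-overconvergent.

### 3. Reduction to a contracting equation

**3.0.** Let $J\in M_m(\mathcal E)$. The spans of the images of the iterates of $J\sigma$ stabilize to a $\varphi$-module. Let $T_-$ be its part of slopes $\le0$. The dual of $T_-$ has a $\varphi$-stable lattice, and the iterates of $J\sigma$ tend to zero geometrically on $\mathcal E^m/T_-$. After adjoining a root of $\pi$, we can therefore choose $C\in\mathrm{GL}_m(\mathcal E)$ with
$$C^{-1}J\sigma(C)=\begin{pmatrix}B^{-1}&J_{12}\\0&J_{22}\end{pmatrix},\qquad B\text{ integral},\quad J_{12}\equiv J_{22}\equiv0\bmod\pi^3.\tag{3.0.1}$$
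The condition on $J_{12}$ is obtained by rescaling the second group of basis vectors. This normal form leads to equations of the shape
$$\sigma u=Bu+\pi^2E_1(\sigma u,\sigma w),\qquad w=\pi^2E_2(\sigma u,\sigma w).\tag{3.0.2}$$

**Lemma (3.1).** *Suppose that $B$ has entries in $\hat A$ and that $E_1,E_2$ are restricted power series over $\hat A$. Then every solution of (3.0.2) with entries in $\mathcal O$ has entries in $\hat A$.*

*Proof.* Suppose that $(u,w)=(u_0,w_0)+\pi^\nu(u_1,w_1)$, with $(u_0,w_0)$ over $\hat A$ and $(u_1,w_1)$ over $\mathcal O$. Since $\hat A_K\cap\mathcal O=\hat A$, the equations give
$$\bar u_1^{\,q}=\bar B\bar u_1+c,\qquad\bar w_1=c'$$
in $k(U)$, with $c,c'$ over $A/\pi A$. The entries of $\bar u_1$ are integral over this normal ring, so they lie in it. Conclude by induction on $\nu$. $\square$

**Corollary (3.2).** *Let two $\varphi$-modules be given by matrices over $\hat A_K$. After shrinking, any given morphism between them has its matrix over $\hat A_K$.*

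*Proof.* Shrink so that the two matrices are invertible. The morphism is then a solution of $s=J\sigma(s)$ with $J$ over $\hat A_K$. Approximate the matrices $C$ and $B$ of (3.0.1) over $\mathcal E^\dagger$, and scale $s$ so that $C^{-1}s$ is integral. The equation takes the form (3.0.2), and (3.1) applies. The conclusion descends to the original field $K$. $\square$

The next theorem eliminates the directions of slope $\le0$. It is a nonlinear analogue of Tsuzuki's overconvergence theorem for morphisms of unit-root modules [Ts].

**Theorem (3.3).** *Suppose that $k$ is finite. Let $z\in\mathcal E^m$ have its entries in $\mathcal E^\dagger\{\sigma z\}$, and let $\Phi$ be a matrix over $\mathcal E^\dagger\{\sigma z\}$. After shrinking and adjoining a root of $\pi$, there are $n\le m$ and $w\in\hat A^n$ such that*
$$w=G(\sigma w),\qquad\Phi=\Psi(\sigma w),$$
*where $G$ has entries in $\pi A[y_1,\dots,y_n]^\dagger$ and $\Psi$ has entries in $A[y_1,\dots,y_n]^\dagger_K$.*

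*Proof. Step 1: normal form.* Write $z=P(\sigma z)$ as in (1.2), and let $J$ be the Jacobian matrix at $\sigma z$. Choose $C$ over $\mathcal E^\dagger$ so that (3.0.1) holds to high precision. Put $z=a+\pi^lC\binom uw$, where $l$ is large and $a\in(\mathcal E^\dagger)^m$ is much closer to $z$ than $\pi^l$.

In these coordinates, the constant term and the nonlinear terms of the equation are as small as we wish. Multiply the first block of equations by an approximation of $B$. We obtain (3.0.2) with $B$ over $A$, with $E_i$ over $A[y]^\dagger$, and with $u\equiv w\equiv0\bmod\pi$. By (3.1), $u$ and $w$ have entries in $\pi\hat A$. Let $n$ be the length of $w$. We shall show that $u$ is an overconvergent function of $w$.

*Step 2: improving an approximation.* Fix a surjection $\mathcal V[x]^\dagger\to A$ and lift $B,E_1,E_2$. Extend $v_\varepsilon$ to $\mathcal V[[x,y_1,\dots,y_n]]$ by giving the $y_j$ weight zero. Choose $c$ and $\varepsilon_0$ with $c\varepsilon_0\le1/8$ such that, for all $\varepsilon\le\varepsilon_0$:

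- the inequality of (1.1) holds, and $v_\varepsilon(B)\ge-c\varepsilon$;
- the coefficients of $\pi^2E_i$, which lie in $\mathcal V[x]^\dagger$, have $v_\varepsilon\ge1$ and tend to zero for $v_\varepsilon$.

Let $h$ be a vector of series with
$$v_\varepsilon(h)\ge\beta,\qquad 1/4\le\beta\le1/2,\qquad u\equiv h(w)\bmod\pi^\nu.$$
On vectors of series with $v_\varepsilon\ge0$, the map
$$H\longmapsto B\,h\bigl(\pi^2E_2(H,y)\bigr)+\pi^2E_1(H,y)$$
is a contraction. Its fixed point $H$ has $v_\varepsilon(H)\ge\beta-c\varepsilon$.

Now set $y=\sigma w$. By (3.0.2), $\sigma u$ is a fixed point of the resulting contraction modulo $\pi^\nu$. Hence $\sigma u\equiv H(\sigma w)\bmod\pi^\nu$. Apply $\psi$ to this congruence, and let $h'$ be obtained by applying $\tilde\psi$ to the coefficient of each $y^\mu$ in $H$. Then
$$u\equiv h'(w)\bmod\pi^\nu,\qquad v_{q\varepsilon}(h')\ge\beta-2c\varepsilon.$$
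Thus the precision is unchanged and $\varepsilon$ has been multiplied by $q$.

*Step 3: passage to the limit.* Given $\nu$, choose $h$ independent of $y$, with entries in $\pi\mathcal V[x]$, such that $u\equiv h\bmod\pi^\nu$. For $j$ large, $v_{\varepsilon_0/q^j}(h)\ge1/2$. Apply Step 2 $j$ times. The total loss in $\beta$ is at most $2c\varepsilon_0\le1/4$. Hence the set
$$\{h:\ v_{\varepsilon_0}(h)\ge0,\ \ u\equiv h(w)\bmod\pi^\nu\}$$
is nonempty.

The series with $v_{\varepsilon_0}\ge0$ form a compact set for coefficientwise convergence. Since $w\equiv0\bmod\pi$, the congruence involves only finitely many coefficients. Our sets are therefore closed and nested, and some $h$ belongs to all of them. For this $h$ we have $u=h(w)$, and $h(\pi y)$ is overconvergent.

*Step 4: conclusion.* The vector $w'=w/\pi$ satisfies
$$w'=\pi E_2\bigl(h^\sigma(\pi\sigma w'),\pi\sigma w'\bigr),$$
which is an equation $w'=G(\sigma w')$ of the required kind. Also $z$ has entries in $\mathcal E^\dagger\{w'\}$, so $\Phi$ has entries in $\mathcal E^\dagger\{\sigma w'\}$.

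Finally replace $w'$ by $(w'-a')/\pi^l$, with $l$ large and $a'\in A^n$ congruent to $w'$ modulo $\pi^{l+1}$. This preserves the form of the equation. After shrinking, it makes $\Phi$ the value of a matrix over $A[y]^\dagger_K$. $\square$

## II. Direct images: the liftable case

### 0. Notation

Fix a chart. We use rigid cohomology over $\mathcal E$ for varieties $Y$ over $\eta$.

An *absolute $F$-isocrystal* on $Y$ is an overconvergent $F$-isocrystal on $Y/\mathcal E$ whose connection is extended to an integrable connection relative to $K$, compatibly with the transition maps and with Frobenius. In other words, lifts of the $\partial_i$ act on it. Its fibres at rational points are $(\varphi,\nabla)$-modules.

Let $f:X\to S$ be proper and $\eta\to S$ a $k$-morphism. A convergent $F$-isocrystal $N$ on $X/K$ induces an absolute $F$-isocrystal on $X_\eta$, because convergence and overconvergence agree on the proper variety $X_\eta$. If $S$ and $f$ are smooth, the convergent direct images $R^if_*N$ are convergent $F$-isocrystals and commute with base change [X]. In particular,
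$$(R^if_*N)_\eta=H^i_{\rm rig}(X_\eta/\mathcal E,N).\tag{0.1}$$

In §§1 and 2, $\mathcal X$ is a smooth projective $\mathcal O^\dagger$-scheme with geometrically connected fibres. It carries a divisor $\mathcal D$, which is either empty or, when $\mathcal X$ is a relative curve, a union of disjoint sections. Let $Y$ be the special fibre of $\mathcal X\setminus\mathcal D$. Let $N$ be an absolute $F$-isocrystal on $Y$, unipotent along $\mathcal D$.

Then $N$ extends canonically to a vector bundle on $\mathcal X_{\mathcal E}$ with a logarithmic connection with nilpotent residues [Ked 3, 6.4.5]. Near $\mathcal D=\{x=0\}$, this extension is generated by the generalized kernel of $x\partial_x$, so Frobenius and the actions of the $\partial_i$ extend to it. By GAGA it is algebraic. Its logarithmic de Rham cohomology $H^i(N)$ equals $H^i_{\rm rig}(Y/\mathcal E,N)$ [BC].

### 1. Frobenius

**1.1.** Shrink so that $(\mathcal X,\mathcal D)$ is defined over $A$. Let $\Gamma$ be the weak completion of the dilatation of $\mathcal X\times_A\mathcal X^\sigma$ along the graph of the relative Frobenius modulo $\pi$. Write $p_1,p_2$ for its projections.

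Over an affine open $\mathcal U\subset\mathcal X$ with étale coordinates $x_j$, the map $p_1$ is the projection from a product with a dagger unit polydisc. The coordinates $s_j$ of this polydisc are given by $x'_j=x_j^q+\pi s_j$. Near $\mathcal D=\{x=0\}$ we modify $\Gamma$ by using $x'=x^q(1+\pi s)$.

If $M$ is a convergent connection on $\mathcal X^\sigma_{\mathcal E}$, its Frobenius inverse image is characterized by $p_1^*F^*M=p_2^*M$. The induced map on cohomology is $(p_1^*)^{-1}p_2^*$.

**Proposition (1.2).** *Let $\mathcal K=\mathcal E^\dagger\{z\}$ for some tuple $z$. Let $M$ be a vector bundle with integrable logarithmic connection on $\mathcal X^\sigma_{\mathcal K}$, such that $M_{\mathcal E}$ is convergent away from $\mathcal D^\sigma$. Then $F^*M_{\mathcal E}$ has a model on $\mathcal X_{\mathcal K}$ for which the maps*
$$H^i(M_{\mathcal E})\to H^i(F^*M_{\mathcal E}),\qquad(M_{\mathcal E})_{x^\sigma}\to(F^*M_{\mathcal E})_x$$
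*are defined over $\mathcal K$, for all $i$ and all $x\in(\mathcal X\setminus\mathcal D)(\mathcal O^\dagger)$.*

*Proof.* Write the valuation ring of $\mathcal K$ as a union of algebras $R$ as in [I (1.3)]. We enlarge $R$ freely, so we may assume that $M$ is defined over $R_K$.

Cover $\mathcal X$ by finitely many opens $\mathcal U$ as in 1.1. For one of them, let $B_R$ be the weak completion of the ring of $\mathcal U^\sigma_R$, and put $B=\varinjlim B_R$. Its completion $\hat B$ is the ring of the formal completion of $\mathcal U^\sigma_{\mathcal O}$.

*Step 1: the Taylor series is overconvergent over some $R$.* Let $D^{[\mu]}$ denote $\partial_{x'}^\mu/\mu!$, or $\binom{x'\partial_{x'}}\mu$ in the logarithmic case. Choose $l$ such that $v(\lfloor\mu/p^l\rfloor!)\le|\mu|/4$ for all $\mu$, and put $D^{\langle\mu\rangle}=\lfloor\mu/p^l\rfloor!\,D^{[\mu]}$.

These operators span the ring of differential operators of level $l$. Each is a polynomial over $\mathbb Z_{(p)}$, of degree at most $|\mu|$, in the finite set $\Delta$ of the $D_j^{[p^i]}$ with $i\le l$ [B 2, 2.2.5]. The logarithmic version follows by induction on $\mu$, since $\binom{x'\partial_{x'}}\mu=x'^\mu\partial_{x'}^\mu/\mu!$.

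By convergence, $D^{\langle\mu\rangle}n\to0$ over $\hat B$ for every section $n$. Apply these operators to generators of $M$ over $B_R[1/p]$. Finitely many of the resulting sections, say $n_1,\dots,n_b$, span a $\hat B$-lattice stable under the operators of level $l$.

Since $M$ is projective and $B/\pi^\nu=\hat B/\pi^\nu$ for all $\nu$, a section over $B[1/p]$ which lies in this lattice is a $B$-linear combination of the $n_j$. Stability under $\Delta$ amounts to finitely many such memberships. After enlarging $R$, the module $\sum B_Rn_j$ is therefore stable under $\Delta$.

Choose generators $\xi$ of the weakly complete algebra $B_R$, and give this module the quotient valuations $v_\varepsilon$. For $D\in\Delta$ we have
$$D(\xi^\nu n_j)=\sum_{|\beta|\le p^l}\binom\nu\beta\xi^{\nu-\beta}D_\beta(n_j),$$
where the $D_\beta$ are iterated commutators of $D$ with the $\xi$. Only finitely many sections $D_\beta(n_j)$ occur, and all are integral. So $D$ lowers $v_\varepsilon$ by at most $c\varepsilon$ for small $\varepsilon$. It follows that
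$$v_\varepsilon(D^{[\mu]}n_j)\ge-(1/4+c\varepsilon)|\mu|.$$
Hence $\sum_\mu(\pi s)^\mu D^{[\mu]}n_j$ is a section over $B_R[s]^\dagger[1/p]$.

*Step 2: descent along $p_1$.* This Taylor series trivializes $p_2^*M$ along the fibres of $p_1$. So $p_2^*M=p_1^*M_1$ for a unique connection $M_1$ on the dagger space attached to $\mathcal X_R$. By the Poincaré lemma for dagger polydiscs, $p_1^*$ is an isomorphism on de Rham cohomology relative to $R_K$.

Apply relative GAGA [Kö] over the affinoid neighbourhoods which define $R_K$, and pass to the limit. It shows that $M_1$ is algebraic over $R_K$, and that algebraic and analytic cohomology agree. Thus $M_1$ and $(p_1^*)^{-1}p_2^*$ are defined over $R_K$, compatibly with $R_K\to\mathcal E$. For the fibres, evaluate at the point $(x,x^\sigma)$ of $\Gamma$. $\square$

### 2. The field of moduli

**Theorem (2.1).** *There is a system $z$ of length at most $\dim H^1(\mathrm{End}\,N)$ with the following property. The bundle with relative connection underlying $N$ carries a second Frobenius $\varphi_0$ and a second action $\nabla_0$ of the $\partial_i$, giving an object $N_0$, such that the modules $H^i(N_0)$ and $(N_0)_x$, for $x\in Y(\eta)$, are all defined over $z$.*

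We do not claim that $\varphi_0$ and $\nabla_0$ are compatible with each other.

*Proof. Step 1: a field of definition.* Vector bundles with integrable logarithmic connection on $\mathcal X_{\mathcal E^\dagger}$ form an algebraic stack $\mathcal M$, locally of finite type over $\mathcal E^\dagger$, with affine diagonal. The point defined by $N$ has a residual gerbe $\mathcal G\to\mathcal M$ [Ry, Theorem B.2]. This map is a monomorphism, every representative of the point factors through it, and $\mathcal G$ is a gerbe over a field $\kappa$.

Thus $\mathcal E^\dagger\subset\kappa\subset\mathcal E$. Every intermediate field over which the relative connection $N$ is defined contains $\kappa$. In particular $\kappa$ is finitely generated over $\mathcal E^\dagger$. Let $z=(z_1,\dots,z_m)$ be a transcendence basis, and let $\kappa'$ be the algebraic closure of $\kappa$ in $\mathcal E$. By [I (1.3)], $\kappa'\subset\mathcal E^\dagger\{z\}$.

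The connection $N$ is defined over $\kappa'$. To see this, spread it out to a morphism $T\to\mathcal G$, with $T$ smooth over $\kappa$, so that $N$ is the fibre at a point $\tau\in T(\mathcal E)$. The scheme of isomorphisms between this family and $N$ is a torsor over $T_{\mathcal E}$ under the smooth group $\mathrm{Aut}(N)$. So all points of $T(\mathcal E)$ near $\tau$ give connections isomorphic to $N$. Étale coordinates on $T$ show that $T(\kappa')$ is dense in $T(\mathcal E)$. Fix a model $N'$ over $\kappa'$.

*Step 2: derivations.* For a derivation $D$ of $\kappa'$, let $o(D)\in H^1(\mathrm{End}\,N')$ be the obstruction to letting $D$ act on $N'$ compatibly with the relative connection. It is linear in $D$ and commutes with extension of scalars.

Suppose that $D$ vanishes on $\mathcal E^\dagger$. Then $o(D)$ is the Kodaira–Spencer class. If it is zero, the deformation of $N'$ along $D$ is trivial in $\mathcal M$, hence in $\mathcal G$. So $D$ vanishes on $\kappa$, and $D=0$. The classes $o(\partial/\partial z_j)$ are therefore independent, and $m\le\dim H^1(\mathrm{End}\,N)$.

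Let $D_i$ be the derivation of $\kappa'$ which extends $\partial_i|_{\mathcal E^\dagger}$ and kills $z$. Since $\partial_i$ acts on $N$, we have
$$o(D_i)+\sum_j\partial_i(z_j)\,o(\partial/\partial z_j)=0\quad\text{in }H^1(\mathrm{End}\,N')\otimes_{\kappa'}\mathcal E.$$
By independence, $\partial_iz_j\in\kappa'$. So $\partial_i$ preserves $\kappa'$, and its obstruction vanishes over $\kappa'$. Choose an action of each $\partial_i$ on $N'$. This is $\nabla_0$.

*Step 3: Frobenius.* Put $\mathcal K=\mathcal E^\dagger\{\sigma z\}$. The connection $N^\sigma$ is defined over $\mathcal K$, and by (1.2) so is $F^*N^\sigma$. But $F^*N^\sigma\simeq N$. By Step 1, $\kappa\subset\mathcal K$. With Step 2, this proves that $z$ is a system.

The models of $F^*N^\sigma$ and $N$ over $\mathcal K$ become isomorphic over $\mathcal E$. Horizontal morphisms commute with field extension, and isomorphisms form a Zariski open subset of them. So there is an isomorphism $\varphi_0$ over $\mathcal K$.

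Lift each $x\in Y(\eta)$ to the henselian ring $\mathcal O^\dagger$, and take bases of $H^i(N')$ and $N'_x$. The matrices of $\nabla_0$ have entries in $\kappa'$. By (1.2), those of $\varphi_0$ have entries in $\mathcal K$. $\square$

**Corollary (2.2).** *Let $e,x\in Y(\eta)$.*

(i) *Each of $H^i(N)$ and $N_x$ is a subquotient of $Q\otimes N_e$ for a module $Q$ defined over $z$.*

(ii) *If $H^0(\mathrm{End}^0N)=0$ and $\det N_e$ has finite defect, then $N_e$ has finite defect.*

*Proof.* Let $P=H^0(\mathrm{Hom}(N_0,N))$. It is a submodule of $(N_0)_e^\vee\otimes N_e$. The evaluation maps
$$P\otimes H^i(N_0)\to H^i(N),\qquad P\otimes(N_0)_x\to N_x$$
are morphisms of modules. They are surjective because $P$ contains the identity. This proves (i).

In case (ii), $P$ has rank one and $N=N_0\otimes P$. If $r$ is the rank of $N$, then $P^{\otimes r}=\det N_e\otimes\det(N_0)_e^\vee$ has finite defect. Apply [I (2.2)]. $\square$

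### 3. Overconvergence of direct images

**Lemma (3.1).** *Let $H$ be a convergent $F$-isocrystal on a smooth connected variety $S$, and let the chart be open in $S$. If $H_\eta$ has defect zero, then $H$ is overconvergent.*

*Proof.* After shrinking, the matrices of $H_\eta$ define a $(\varphi,\nabla)$-module over $A_K$. This is an overconvergent $F$-isocrystal on $U$ [B 1, 2.5.8]. By [I (3.2)] it is isomorphic to $H|_U$ after further shrinking. Finally, a convergent $F$-isocrystal on a smooth variety is overconvergent if its restriction to a dense open subset is ([Ked 3, 5.3.7]; see also the proof of [Et, IV (3.2)]). $\square$

**Theorem (3.2).** *Theorem A holds. The lifting hypothesis needed is that, for some chart open in $S$, the variety $X_\eta$ lifts to a smooth projective $\mathcal O^\dagger$-scheme.*

This hypothesis holds for relative complete intersections, by [Et, I (3.3.7)].

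*Proof.* Assertion 1 is (0.1) together with (2.2)(i).

For assertion 2, relative GAGA shows that $\det N$, with its connection and Frobenius, is defined over $\mathcal E^\dagger$. The Kodaira–Spencer classes in the proof of (2.1) therefore have trace zero, and $m\le\dim H^1(\mathrm{End}^0N)$.

Write $N=N_0\otimes P$ as above. The module $P^{\otimes r}=H^0(\mathrm{Hom}(\det N_0,\det N))$ is defined over $z$. By [I (2.2)], so are $P$ and $H^i(N)=H^i(N_0)\otimes P$. If $m=0$, apply (3.1). $\square$

If $N$ is itself overconvergent, one can take $z$ empty and $N_0=N$. The proof then recovers the projective liftable case of [Et, IV].

## III. Direct images: the general case

### 0. Results used

We use the following facts for an overconvergent $F$-isocrystal $N$ on a variety $Y$ over $\eta$. They do not require $k(U)$ to be perfect.

- (R1) Rigid cohomology, with or without compact supports, is finite-dimensional and commutes with finite extension of $\mathcal E$. Cohomology with compact supports has excision sequences, and Poincaré duality holds for smooth $Y$. These are compatible with Frobenius, up to the usual Tate twist [Ked 2, 1.2].
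- (R2) If $Y$ is a smooth curve, then, after extension of the chart, $N$ becomes unipotent at infinity on a finite generically étale cover. This follows from the local monodromy theorem [Ked 1].
- (R3) A smooth variety of pure dimension $n$ has a dense open subset which is finite étale over $\mathbb A^n$ [Ked 4].
- (R4) If $Y=\mathbb A^n$, there is a dense affine open $T\subset\mathbb A^{n-1}$ over which the kernel $R^0$ and the cokernel $R^1$ of $\nabla_{\partial/\partial x_n}$ are overconvergent $F$-isocrystals. There are Frobenius-equivariant exact sequences [Ked 2, 7.3, 7.4]
$$H^i(T,R^0)\to H^i(T\times\mathbb A^1,N)\to H^{i-1}(T,R^1).$$

We extend the chart freely, as [I, 2.4] permits. In particular, it makes sense to say that the fibre of $N$ at a closed point of $Y$ is quasi-overconvergent.

### 1. Curves

**Proposition (1.1).** *Let $Y$ be a smooth geometrically connected curve over $\eta$ and $N$ an absolute $F$-isocrystal on $Y$. If the fibre of $N$ at one closed point is quasi-overconvergent, so are its fibres at all closed points, and so is $H^1_{\rm rig}(Y,N)$.*

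*Proof.* Take a cover $Y'\to Y$ as in (R2). The fibres are unchanged by inverse image. The map on $H^1$ is injective: restriction to a dense open subset of a curve is injective on $H^1$, and over the étale locus we have the trace.

After extension of the chart, we may suppose that $Y'$ is geometrically connected with smooth compactification, and that the boundary points and the points under consideration are rational. Pointed curves are unobstructed and $\mathcal O^\dagger$ is henselian, so the compactification lifts with its boundary. Apply [II (2.2)(i)] and [I (2.3.1)]. $\square$

### 2. Higher dimension

**Theorem (2.1).** *Let $N$ be an absolute $F$-isocrystal on a variety $Y$ over $\eta$.*

(i) *If $Y$ is geometrically connected and the fibre of $N$ at one closed point is quasi-overconvergent, the same holds at every closed point.*

(ii) *If the fibres at all closed points are quasi-overconvergent, so is every $H^i_{{\rm rig},c}(Y,N)$.*

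*Proof. For (i).* After extension of the chart, two given points are joined by a chain of images of smooth geometrically connected curves. Apply (1.1) along the chain.

*For (ii).* We argue by induction on $n=\dim Y$, the case $n=0$ being clear. By excision and the induction hypothesis, the assertion for $Y$ is equivalent to the assertion for any dense open subset.

After extension of the chart and passage to the reduced scheme, we may thus suppose $Y$ smooth and, by (R3), finite étale over $\mathbb A^n$. The direct image of $N$ is absolute, and after extension its fibres are sums of fibres of $N$. So we may suppose that $Y=\mathbb A^n$.

Apply (R4) to $N^\vee$. The operators $\nabla_i$ commute with $\nabla_{\partial/\partial x_n}$, so $R^0$ and $R^1$ are absolute. Let $y$ be a point of $T$, rational after extension. Evaluation at $x_n=0$ and the right exactness of cokernels give
$$R^0_y\subset N^\vee_{(y,0)},\qquad R^1_y=H^1_{\rm rig}(\mathbb A^1_y,N^\vee).$$
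These are quasi-overconvergent, the second by (1.1).

By induction and Poincaré duality on $T$, the $H^i(T,R^j)$ are quasi-overconvergent. By (R4), so are the $H^i(T\times\mathbb A^1,N^\vee)$. Duality gives the assertion for $T\times\mathbb A^1$, which is dense in $\mathbb A^n$. $\square$

### 3. Proper morphisms

**Theorem (3.1).** *Let $f:X\to S$ be a proper morphism of $k$-varieties and $N$ a convergent $F$-isocrystal on $X$.*

(i) *If $f$ has geometrically connected fibres and condition (a) or (b) of Theorem B holds, then $N$ is quasi-overconvergent.*

(ii) *If $S$ and $f$ are smooth and $N$ is quasi-overconvergent, so is every $R^if_*N$.*

*Proof. For (i).* Let $\eta\to X$ be given. It defines a rational point of $Y=X\times_S\eta$. By (2.1)(i), it suffices to find one closed point of $Y$ at which the fibre of $N$ is quasi-overconvergent.

In case (a), let $S'$ be the given $X$-variety. Take the image of a closed point of the nonempty variety $S'\times_S\eta$.

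In case (b), $\det N$ is quasi-overconvergent by case (a). If $\dim Y=0$, then $N$ has rank one and we are done. Otherwise, after extension of the chart, successive smooth hyperplane sections give a geometrically connected curve $C\subset Y$ with a rational point $e$.

At each step the complement of the section is smooth and affine of dimension at least two. By duality, its groups $H^0_c$ and $H^1_c$ with coefficients in $\mathrm{End}^0N$ vanish. Hence
$$H^0(C,\mathrm{End}^0N)=H^0(Y,\mathrm{End}^0N)=0.$$
The curve $C$ lifts, and $\det N_e$ has finite defect because it has rank one. By [II (2.2)(ii)], $N_e$ has finite defect.

*For (ii).* Apply [II (0.1)] and (2.1)(ii) to the proper variety $X_\eta$, for each $\eta\to S$. $\square$

## IV. $L$-functions

In this chapter $k=\mathbb F_q$, so $\sigma$ is the identity on $K$. Let $N$ be a convergent $F$-isocrystal on $X$, and let $a_{j,x}$ be its Frobenius eigenvalues at a closed point $x$. For $\alpha\in\mathbb Q$ and $r\ge1$, put, as in [Et, VI],
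$$L^{(r)}_\alpha(X,N,T)=\prod_x\ \prod_{v(a_{j,x})=\alpha\deg x}\bigl(1-a_{j,x}^rT^{\deg x}\bigr)^{-1}.$$
Dropping the condition on the slope defines $L^{(r)}$, and $L=L^{(1)}$.

A series is *meromorphic of order at most $b$* if it is a quotient of entire series which have $O(\rho^b)$ zeros in the disc $v(T)\ge-\rho$ as $\rho\to\infty$.

### 1. $L$-functions of contracting equations

For a square matrix $\Phi$ over $\hat A_K$, put
$$L(U,\Phi,T)=\exp\sum_{l\ge1}\frac{T^l}l\sum_{x\in U(\mathbb F_{q^l})}\operatorname{Tr}\bigl(\Phi\cdot\sigma\Phi\cdots\sigma^{l-1}\Phi\bigr)(\hat x),$$
where $\hat x$ is the Teichmüller lift of $x$.

We recall Monsky's trace formula ([M], [W 2, Appendix]). For a finite square matrix $\Xi$ over $A_K$, the operator $\Theta=\psi\circ\Xi$ on column vectors is nuclear, and
$$(q^l-1)^d\operatorname{Tr}\Theta^l=\sum_{x\in U(\mathbb F_{q^l})}\operatorname{Tr}\bigl(\sigma^{l-1}\Xi\cdots\sigma\Xi\cdot\Xi\bigr)(\hat x).\tag{1.0}$$

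**Proposition (1.1).** *Let $w=G(\sigma w)$ and $\Phi=\Psi(\sigma w)$ be as in [I (3.3)], with $w$ of length $n$. Then $L(U,\Phi,T)$ is meromorphic of order at most $d+n$.*

*Proof.* Adjoin $\sqrt\pi$ and multiply $\Psi$ by a power of $\pi$, which only rescales $T$. We may then suppose that $G$ and $\Psi$ have entries in $\pi^2A[y]^\dagger$.

Choose the surjection $\mathcal V[x]^\dagger\to A$ from a presentation of an algebraic lift of $U$. Let $A_\varepsilon$ be the image of the ring of series with $v_\varepsilon\ge0$. Fix $\varepsilon$ so small that the coefficients of $G$ and $\Psi$ lie in $\pi A_\varepsilon$, and that, by [I (1.1)],
$$\psi(A_{\varepsilon'/q})\subset\pi^{-1}A_{\varepsilon'}\qquad\text{for all }\varepsilon'\le\varepsilon.\tag{1.1.1}$$

*Step 1: a fixed point formula.* For $0\le i\le n$, consider the map $\omega\mapsto{}^t\Psi\cdot G^*\omega$ on column vectors of $i$-forms in $y$. Let $\Xi_i$ be its infinite matrix in the monomial basis. A column indexed by $y^\mu$ has entries in $\pi^{|\mu|+1}A_\varepsilon$.

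Let $x\in U(\mathbb F_{q^l})$. The operator $(\sigma^{l-1}\Xi_i\cdots\Xi_i)(\hat x)$ has the form $\omega\mapsto M(y)\,g^*\omega$. Here $g$ is a contraction of the unit polydisc with fixed point $y_0=w(\hat x)$, and $M(y_0)$ is the transpose of $(\Phi\cdots\sigma^{l-1}\Phi)(\hat x)$.

This operator is completely continuous. In the basis of powers of $y-y_0$ it is block triangular. Its trace is therefore
$$\operatorname{Tr}M(y_0)\,\frac{\operatorname{Tr}\Lambda^ig'(y_0)}{\det(1-g'(y_0))}.$$
The alternating sum over $i$ is $\operatorname{Tr}M(y_0)$. Hence
$$L(U,\Phi,T)=\prod_{i=0}^nL(U,{}^t\Xi_i,T)^{(-1)^i}.\tag{1.1.2}$$

*Step 2: a uniform estimate.* Fix $i$, truncate $\Xi_i$ to the indices with $|\mu|<\nu$, and let $\Theta_\nu$ be the corresponding operator. Let $\mathcal C$ be the $\mathcal V$-module of column vectors over $A_\varepsilon$. By (1.1.1), $\Theta_\nu$ sends $A_{\varepsilon/q}$ times a basis vector of index $y^\mu$ into $\pi^{|\mu|}\mathcal C$.

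For an integer $h\ge1$, every element of $A_\varepsilon$ is the sum of a polynomial in $x$ of degree $O(h)$ and an element of $\pi^hA_{\varepsilon/q}$. These polynomials span a subspace of $A_K$ of dimension $O(h^d)$. Therefore
$$\Theta_\nu\mathcal C\subset(Z_h\cap\mathcal C)+\pi^h\mathcal C,$$
where $Z_h$ is a $K$-space of dimension at most $ch^{d+n}$, with $c$ independent of $\nu$ and $h$.

Let $V$ be the sum of the generalized eigenspaces of $\Theta_\nu$ for the eigenvalues of valuation at most $h/2$, and put $b=\dim V$. By (1.1.1), a high power of $\Theta_\nu$ sends any given vector into $\mathcal C[1/p]$. Hence $V\subset\mathcal C[1/p]$.

The lattice $V\cap\mathcal C$ is saturated in $\mathcal C$ and stable under $\Theta_\nu$. So the eigenvalues are integral, and taking $b$-th exterior powers gives
$$h(b-\dim Z_h)\le v(\det\Theta_\nu|_V)\le bh/2.$$
Thus $b\le2ch^{d+n}$.

*Step 3: passage to the limit.* We may suppose $d>0$. By Step 2, the Newton polygons of the series $\det(1-T\Theta_\nu)$ lie above one curve $j\mapsto c_1j^{1+1/(d+n)}-c_2j$, with $c_1>0$. By (1.0), these series converge coefficientwise as $\nu\to\infty$. Their limit $D_i$ satisfies the same bound, so it is entire of order at most $d+n$. Formula (1.0) also gives
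$$L(U,{}^t\Xi_i,T)=\prod_{j=0}^dD_i(q^jT)^{(-1)^{d-j+1}\binom dj}.$$
Together with (1.1.2), this proves the proposition. $\square$

### 2. Dwork's conjecture

**Theorem (2.1).** *Let $N$ be a quasi-overconvergent $F$-isocrystal on a variety $X$ over $\mathbb F_q$. Then $L^{(r)}(X,N,T)$ and $L^{(r)}_\alpha(X,N,T)$ are meromorphic of finite order, for all $r\ge1$ and $\alpha\in\mathbb Q$.*

*Proof.* By noetherian induction, it suffices to treat some nonempty open subset $U$ of $X_{\rm red}$. We take $U$ to be a chart.

Let $H_1,\dots,H_s$ be the successive quotients of a Jordan–Hölder filtration of $N_\eta$. They are isoclinic and have finite defect. By [I (3.3)], after shrinking and adjoining a root of $\pi$, each $H_j$ has a Frobenius matrix $\Phi_j$ over $\hat A_K$ of the form treated in (1.1).

Apply [I (3.2)] to $H_1\to N_\eta$, shrink so that the quotient is free, and repeat with this quotient. The Frobenius matrix of $N|_U$ becomes block triangular over $\hat A_K$, with diagonal blocks $\Phi_j$. The Newton polygon is constant on a dense open subset [Ka], so we may assume that each $\Phi_j$ has the same slope at all closed points.

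Now $L_\alpha^{(r)}(U,N,T)$ is the product of the $L^{(r)}(U,\Phi_j,T)$ over the blocks of slope $\alpha$. By [Et, VI (1.4.10)],
$$L^{(r)}(U,\Phi_j,T)=\prod_{i=1}^rL\bigl(U,\operatorname{Sym}^{r-i}\Phi_j\otimes\Lambda^i\Phi_j,T\bigr)^{(-1)^{i-1}i}.$$
Proposition (1.1) applies to every factor. $\square$

Combining this with [III (3.1)] gives Theorem C. We state two cases which involve none of the notions introduced above.

**Corollary (2.2).** *Let $S$ be smooth over $\mathbb F_q$, and let $f:X\to S$ be proper and smooth, with geometrically connected fibres and a section $e$. Let $N$ be any convergent $F$-isocrystal on $X$ such that $e^*N$ is overconvergent. Then*
$$L(X,N,T),\quad L^{(r)}_\alpha(X,N,T),\quad L(S,R^if_*N,T),\quad L^{(r)}_\alpha(S,R^if_*N,T)$$
*are meromorphic of finite order, for all $i$, $r$ and $\alpha$.*

**Corollary (2.3).** *Let $S$ be smooth and connected over $\mathbb F_q$, and let $f:X\to S$ be projective and smooth with geometrically connected fibres. Let $\rho:\pi_1(X)\to\mathrm{GL}_n(K)$ be continuous, with determinant of finite order, and absolutely irreducible on one geometric fibre over a closed point. Then $L(X,\rho,T)$ is meromorphic of finite order.*

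*Proof.* Let $N$ be the unit-root $F$-isocrystal attached to $\rho$ [Cr]. Its determinant has finite order, so it is overconvergent. The horizontal endomorphisms of $N$ on the given fibre correspond to the endomorphisms of the restriction of $\rho$ to that geometric fibre, and these are scalars. By base change, $f_*\mathrm{End}^0N=0$. So condition (b) of Theorem B holds, and (2.1) applies. $\square$

Katz conjectured this meromorphy for all continuous $p$-adic representations, and Wan [W 1] showed that it fails in general.
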